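# Exact simulation of McKean–Vlasov diffusions and unbiased rare-event estimation at polylogarithmic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the solution of a uniformly elliptic McKean–Vlasov SDE can be sampled exactly, with neither particle nor time-discretisation error, in finite expected time. Both coefficients may depend nonlinearly on the law, and the drift may be discontinuous and grow superlinearly. We then construct an unbiased estimator of a rare-event probability $\theta$ with relative variance at most one and cost polynomial in $\log(1/\theta)$. No concavity assumption or solution of a control problem is needed.

## 1. Introduction

We consider, on $\mathbb R^d$ and for $t\le T$, the equation

$$dX_t=b(t,X_t)\,dt+a(t,X_t)^{1/2}\,dW_t,\qquad \mu_t=\operatorname{Law}(X_t),\tag{1.1}$$

$$b(t,x)=B\Big(t,x,\int\kappa_1(t,x,y)\,\mu_t(dy)\Big),\qquad a(t,x)=A\Big(t,x,\int\kappa_2(t,x,y)\,\mu_t(dy)\Big).\tag{1.2}$$

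The functions $A,B,\kappa_1,\kappa_2$ are given. The coefficients $a,b$ cannot be evaluated, because $\mu_t$ is unknown.

### 1.1 Previous results

Dos Reis, Smith and Tankov [1] introduced importance sampling for McKean–Vlasov equations. They replace $\mu_t$ by a particle approximation and choose a deterministic Girsanov shift. Its asymptotic optimality rests on a minimax identity that must in general be checked numerically. The particle and time-step biases remain.

For (1.1)–(1.2), Ben Rached, Haji-Ali, Subbiah Pillai and Tempone reach relative error $\mathrm{TOL}$ at cost $O(\mathrm{TOL}^{-4})$ [2]. For smooth observables they reach $O(\mathrm{TOL}^{-2}\log^2\mathrm{TOL})$ [3], building on [4]. The second bound assumes mixed-difference estimates that are supported numerically but not proved in [3]. Both methods solve a control PDE, and the bounds do not quantify the dependence on the rarity of the event.

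For non-rare observables, Ricketson [5] proves cost $O(\mathrm{TOL}^{-2}|\log\mathrm{TOL}|^5)$ in a special case. Further multilevel schemes are analysed in [6–8]. All these methods are biased.

For ordinary SDEs, generic exact simulation begins with Beskos and Roberts [9]. Blanchet and Zhang [10] treated multivariate diffusions with infinite expected running time, and Blanchet, Jin and Liu [11] recently achieved finite expected work. These results concern coefficients that can be evaluated. I claim no novelty for law-independent equations, and parts of Section 3 may overlap with the construction in [11].

### 1.2 Assumptions

Fix $\alpha\in(0,1]$ and $K\ge1$. All data are Borel, $\kappa_1,\kappa_2$ take values in $\mathbb R^m$, and $A(t,x,z),B(t,x,z)$ are $C^{2m+4}$ in $z$. Let $X$ be a weak solution of (1.1)–(1.2).

- **(A1)** $A$ is symmetric with spectrum in $[1/K,K]$. It and its $z$-derivatives up to order $2m+4$ are bounded by $K$ and $\alpha$-Hölder in $x$ with constant $K$. The kernel $\kappa_2$ is bounded by $K$ and $\alpha$-Hölder in $(x,y)$ with constant $K$.
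- **(A2)** $B$ and its $z$-derivatives up to order $2m+4$ are bounded by $K(1+|x|+|z|)^K$, and $|\kappa_1|\le K(1+|x|+|y|)^K$.
- **(A3)** $x\cdot b(t,x)\le K(1+|x|^2)$.
- **(A4)** $\mu_0$ is a given Gaussian law, or a law of bounded support from which we can draw.

Condition (A3) holds for some $K$ if $b$ is one-sided Lipschitz in $x$ and $b(\cdot,0)$ is bounded. Examples include the Kuramoto model of [1], double-well models with linear attraction, and rank-based interactions $\kappa_1=\mathbf 1_{\{y\le x\}}$.

We use the real-number model. Arithmetic, comparisons, elementary functions, uniform random numbers, draws from $\mu_0$ and evaluations of the given functions each cost one unit. Algorithms and constants may depend on $d,m,\alpha,K,T,\mu_0$.

### 1.3 New results

**Theorem 1 (exact simulation).** Assume (A1)–(A4).

1. For any $t_1<\dots<t_n$ in $[0,T]$, one can sample $(X_{t_1},\dots,X_{t_n})$ exactly at expected cost at most $Cn$.
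2. For any $\delta\in(0,1]$, one can sample, at expected cost at most $C\delta^{-2}$, a step function $Y$ that can be coupled with $X$ so that $\sup_{t\le T}|X_t-Y_t|\le\delta$ almost surely.

Hence $\mathbb Ef(X_T)$ can be estimated without bias, with root-mean-square error $\mathrm{TOL}$, at cost $C(1+\mathrm{TOL}^{-2}\operatorname{Var}f(X_T))$. This holds for every square-integrable $f$. The exponent 2 is optimal on this class: taking $a=1$ and $b=b(t)$ gives the problem of integrating a bounded measurable function, for which it is the classical lower bound [12].

For rare events, fix $x_0$. For $\nu\in(0,1]$ let

$$dX^\nu_t=b(t,X^\nu_t)\,dt+\sqrt\nu\,a(t,X^\nu_t)^{1/2}dW_t,\qquad X_0^\nu=x_0,\tag{1.3}$$

with the true coefficients (1.2). If $\nu=1$ and $\mu_0=\delta_{x_0}$, this is $X$. Letting $\nu\to0$ gives the decoupled small-noise regime of [1], with the exact law in place of its particle approximation.

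**Theorem 2 (rare events).** Assume (A1)–(A4). Let $f:\mathbb R^d\to[0,1]$ be Borel and put $\theta=\mathbb Ef(X_T^\nu)$. Suppose we are given $L\ge2$ such that $\theta\ge e^{-L}$, $\nu\ge1/L$, and

$$\text{the average of }f\text{ over }\{z:|z-y|\le r\}\text{ is at least }f(y)/L\quad\text{for all }y\text{ and }0<r\le1/L.\tag{1.4}$$

Then one can simulate $Z$ with

$$\mathbb EZ=\theta,\qquad \operatorname{Var}Z\le\theta^2,\qquad \text{expected cost}\le CL^C,$$

where $C$ does not depend on $f,\nu,L$. Relative error $\mathrm{TOL}\le 1$ therefore costs at most $CL^C\,\mathrm{TOL}^{-2}$.

Indicators of half-spaces and of complements of balls satisfy (1.4). The theorem also applies to $f=e^{F/\nu}$ for any Lipschitz $F\le0$, with $L=C/\nu$; the lower bound on $\theta$ is Jensen's inequality. Since $\mathbb EZ^2\le2\theta^2$, this gives asymptotic optimality in the sense of [1], at polynomial cost and with no minimax condition.

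To my knowledge both theorems are new, even for the Kuramoto model. They are complexity results: the constants are large, and the exponent in Theorem 2 grows with $d$. Degenerate noise and path-dependent rare events are not covered.

### 1.4 Method

We first build an exact sampler that needs only bounded unbiased estimates of $a$ and $b$ (Sections 3–4). Those estimates require information about $\mu_t$, so the sampler calls itself. The main step is to make this recursion subcritical (Section 5).

We borrow the following ideas: randomised parametrix series [13], Poisson estimators [14], Bernoulli factories applied to density estimates [10], exceptional dyadic increments [15], truncation of recursive algorithms [16], and the stochastic mesh [17].

## 2. Conventions and tools

*Estimator* always means unbiased estimator, and *cost* means expected cost. A *$p$-coin* is a Bernoulli($p$) variable. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\beta=\alpha/2$, and $g_u$ for the $N(0,u\,\mathrm{Id})$ density.

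Every subroutine call uses fresh randomness. By Wald's identity, an average of $n$ calls, each of cost at most $c$ given its input, costs at most $nc$.

A *weighted sample* of a measure $\pi$ is a pair $(Y,w)$ with $w\ge0$ and $\mathbb E[w\varphi(Y)]=\int\varphi\,d\pi$ for all bounded $\varphi$. We stop extending a sample once its weight is zero. If $\pi$ is a probability and $w\le C$, accepting with probability $w/C$ gives an exact sample after $C$ trials on average.

**Huber's factory** [18, Theorem 1]. *Given $\lambda>1$ and $\delta\in(0,1)$, an algorithm turns $p$-coins into a $\lambda p$-coin for every unknown $p\le(1-\delta)/\lambda$. It uses at most $9.5\lambda/\delta$ coins on average.*

In particular:

$$\text{if }|Y|\le1\text{ and }\mathbb EY\ge\delta,\text{ an }\mathbb EY\text{-coin needs }O(1/\delta)\text{ copies of }Y.\tag{2.1}$$

Indeed, one copy gives a $(1-\mathbb EY)/2$-coin. Double it and take the complement.

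**Lemma 3 (smooth functions of a mean).** Let $Y\in\mathbb R^j$ satisfy $|Y|\le1$, and let $F$ be $C^{j+3}$ on the ball of radius 2. Then $F(\mathbb EY)$ has an estimator bounded by $C_j\|F\|_{C^{j+3}}$. It uses on average at most $C_j$ copies of $Y$, evaluations of $F$ and other operations.

*Proof.* Multiply $F$ by a fixed cutoff equal to 1 on the unit ball, and extend it $2\pi$-periodically. Write $F(z)=\sum_{k\in\mathbb Z^j}c_ke^{ik\cdot z}$.

For $k\ne0$ let $D_kF(z)=F(z+\pi k/|k|^2)-F(z)$. This operator multiplies the $k$-th Fourier coefficient by $-2$. So, for $U$ uniform on the torus,

$$\hat c_k=(-2)^{-j-3}e^{-ik\cdot U}D_k^{j+3}F(U)$$

has mean $c_k$ and modulus at most $C\|F\|_{C^{j+3}}|k|^{-j-3}$.

Put $\lambda=|k|^2$ and $\omega=(1+1/\lambda)^{1/2}$. Take $N\sim\mathrm{Poisson}(\lambda\omega)$ and independent copies $Y_l$ of $Y$, and set

$$\hat e_k=e^{\lambda(\omega-1)}\prod_{l=1}^N\frac{1+ik\cdot Y_l/\lambda}{\omega}.$$

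The Poisson generating function gives $\mathbb E\hat e_k=e^{ik\cdot\mathbb EY}$. Each factor in the product has modulus at most 1, so $|\hat e_k|\le e^{1/2}$. Set $\hat c_0=F(U)$ and $\hat e_0=1$.

Draw $k$ with probability $\pi_k\asymp(1+|k|)^{-j-3}$ and return $\operatorname{Re}(\hat c_k\hat e_k)/\pi_k$. The cost is $O(\sum_k\pi_k(1+|k|^2))=O(1)$. ∎

By rescaling, the lemma applies to any $Y$ with a known bound.

## 3. One short step with noisy coefficients

Fix $K_1\ge1$. Call an ordinary SDE on $[0,1]$, with coefficients $a,b$, *$\varepsilon$-normalised* if $a$ has spectrum in $[1/K_1,K_1]$ and we can query estimators of

$$a(t,x),\qquad a(t,x)-a(t,x'),\qquad b(t,x),$$

bounded respectively by $K_1$, $\varepsilon|x-x'|^\beta$ and $\varepsilon$. In Sections 3 and 4 a query costs one unit. In this section constants depend only on $d,\beta,K_1$, and $\varepsilon$ is small.

By [19, Theorem 1.2], such an equation has a unique weak solution. Its transition density $p(s,x;t,y)$ is continuous in $(x,y)$ and bounded by $Cg_{C(t-s)}(y-x)$. In particular, the Chapman–Kolmogorov equation holds pointwise.

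### 3.1 A signed density estimator

For given $(s,x;t,y)$ put

$$\Delta=t-s,\qquad v=\frac{y-x}{\sqrt\Delta},\qquad S=\frac1\Delta\int_s^ta(r,y)\,dr.$$

Let $\gamma_S$ be the $N(0,S)$ density, and define

$$q=\Delta^{-d/2}\gamma_S(v),\qquad \Phi=\tfrac12\big(a(s,x)-a(s,y)\big):\nabla_x^2q+b(s,x)\cdot\nabla_xq.$$

A query of $a(\cdot,y)$ at a uniform time in $[s,t]$ has mean $S$. Let $\chi$ be a smooth cutoff that equals 1 on matrices with spectrum in $[1/K_1,K_1]$ and vanishes unless the spectrum lies in $[1/(2K_1),2K_1]$. For $j\le2$, every derivative of

$$S\mapsto\chi(S)\,e^{|v|^2/(6K_1)}\,\nabla^j\gamma_S(v)$$

is bounded uniformly in $v$. Apply Lemma 3 and multiply by independent queries. With $\Lambda=4K_1$, this gives estimators of cost $O(1)$ such that

$$|\hat q|\le C_0\,g_{\Lambda\Delta}(y-x),\qquad|\hat\Phi|\le C_0\,\varepsilon\,\Delta^{\beta/2-1}g_{\Lambda\Delta}(y-x).\tag{3.1}$$

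Write $(F\otimes F')(s,x;t,y)=\int_s^t\!\int F(s,x;r,z)F'(r,z;t,y)\,dz\,dr$. The parametrix expansion is

$$p=\sum_{k\ge0}q\otimes\Phi^{\otimes k}.\tag{3.2}$$

We recall its proof (cf. [20]). Apply Itô's formula to the centred Gaussian density with covariance $\delta\,\mathrm{Id}+\int_r^ta(u,y)\,du$, evaluated at $y-X_r$, and let $\delta\to0$. After taking expectations, the time integrand is dominated by $C(t-r)^{\beta/2-1}(t-s)^{-d/2}$. Continuity of $p$ then gives $p=q+p\otimes\Phi$. Iterate this identity. By (3.1), each further factor $\Phi$ multiplies a Gaussian bound on the remainder by $C\varepsilon<1$.

**The series estimator with variance $\lambda$** is the following procedure.

1. Draw $k\ge0$ with probability $2^{-k-1}$. Set $(r_0,z_0)=(s,x)$ and $(r_{k+1},z_{k+1})=(t,y)$.
2. For $i=k,\dots,1$, draw $r_i\in(s,r_{i+1})$ with density proportional to $\Delta_i^{\beta/2-1}$, where $\Delta_i=r_{i+1}-r_i$. This density is at least $\frac\beta2\Delta_i^{\beta/2-1}$.
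3. Draw $z_1,\dots,z_k$ from the Brownian bridge density $\prod_{i=0}^kg_{\lambda\Delta_i}(z_{i+1}-z_i)/g_{\lambda\Delta}(y-x)$.
4. Multiply independent estimators of $q(r_0,z_0;r_1,z_1)$ and of $\Phi(r_i,z_i;r_{i+1},z_{i+1})$, $1\le i\le k$. Divide by the joint density of the draws.

Take $\lambda=\Lambda$. By (3.1), the output is bounded by $2C_0(4C_0\varepsilon/\beta)^kg_{\Lambda\Delta}(y-x)$. With $M=2C_0$, we obtain an estimator $\hat p$ of $p$ of cost $O(1)$, and

$$|\hat p|\le Mg_{\Lambda\Delta}(y-x),\qquad|p-q|\le C\varepsilon\,g_{\Lambda\Delta}(y-x).\tag{3.3}$$

### 3.2 Removing the sign

In the tails, $p$ can be far smaller than its envelope, and (2.1) is then too expensive. We therefore bisect until all increments have typical size. Define

$$G_u=Mg_{\Lambda u}+\tfrac12g_{2\Lambda u}.$$

The *size* of a move from $x$ to $y$ in time $u$ is $R=|y-x|/\sqrt u$. There is a constant $R_*$ such that every move of size $R>R_*$ has the following two properties.

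**(i)** $(G_{u/2}*G_{u/2})(y-x)\le G_u(y-x)$.

Indeed, the convolution equals $M^2g_{\Lambda u}+Mg_{3\Lambda u/2}+\frac14g_{2\Lambda u}$. For large $R$ its first two terms are negligible against the third.

**(ii)** Let $z$ have density proportional to $G_{u/2}(z-x)G_{u/2}(y-z)$. The sizes $R',R''$ of the two half-moves satisfy $\mathbb E[R'^4+R''^4]\le R^4-1$.

Indeed, the law of $z$ is a mixture of four Gaussians with variances $O(u)$ and means $x+\vartheta(y-x)$, where $\vartheta\in\{\frac13,\frac12,\frac23\}$. Since $4(\vartheta^4+(1-\vartheta)^4)\le\frac{68}{81}$, the expectation is at most $\frac{68}{81}R^4+C(1+R^2)$.

The constant $R_*$ does not depend on $\varepsilon$. By (3.3), we can fix $\varepsilon_0,\delta_0>0$ such that, for $\varepsilon\le\varepsilon_0$,

$$p(s,x;t,y)\ge2\delta_0\,G_{t-s}(y-x)\qquad\text{whenever }R\le R_*.\tag{3.4}$$

From now on $\varepsilon\le\varepsilon_0$. For a dyadic interval $J\subseteq[0,1]$, let $J',J''$ be its halves, let $p_J$ be the transition density over $J$, and put $G_J=G_{|J|}(y-x)$.

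**Lemma 4.** Let kernels $0\le P_J\le G_J$ satisfy

$$P_J(x,y)=\chi_J(x,y)\int P_{J'}(x,z)P_{J''}(z,y)\,dz,$$

with known indicator functions $\chi_J$. Suppose that, for $R\le R_*$, we have $P_J\ge\delta_0G_J$ and an estimator of $P_J$ that is bounded by $G_J$ and has cost $O(1)$. Then a $(P_J/G_J)$-coin can be generated for all $x,y$ at cost $O(1+R^4)$.

*Proof.* If $R\le R_*$, use (2.1). Otherwise continue with probability $\chi_J\,(G_{|J|/2}*G_{|J|/2})(y-x)/G_J$, which is at most 1 by (i), and return 0 if not. When continuing, draw $z$ as in (ii) and return the product of recursively generated coins for the two half-moves.

By (ii), each bisection lowers the expected sum of fourth powers of the sizes by at least 1. So the expected number of bisections is at most $R^4$.

If the calls at depth $n$ are replaced by ideal coins, the output has the required law, by the identity for $P_J$. Depth $n$ is reached with probability at most $R^4/n$. Let $n\to\infty$. ∎

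A *weighted $P_J$-move* from $x$ draws $y\sim N(x,4\Lambda|J|\,\mathrm{Id})$ and assigns the weight $G_J/g_{4\Lambda|J|}(y-x)$ times this coin. It is a weighted sample of $P_J(x,y)\,dy$, has cost $O(1)$, and satisfies

$$0\le w\le Ce^{-cR^2}.\tag{3.5}$$

By (3.3) and (3.4), Lemma 4 applies to $p_J$. Rejection then gives *exact moves* of cost $O(1)$.

### 3.3 Stopping before leaving a ball

Start from $X_0=0$ and fix $\rho$. Call a dyadic interval of length $2^{-k}$ *bad* if the move of $X$ across it has size greater than $\rho(k+1)$. Let $\tau$ be the smallest right endpoint of a bad interval, with $\tau=1$ if there is none.

**Lemma 5.** There is $\rho_0$ such that, for $\rho\ge\rho_0$, the time $\tau$ is a stopping time with

$$\sup_{t\le\tau}|X_t|<12\rho,\qquad\mathbb P(\tau=1)\ge\tfrac12.$$

At cost $O(1)$ one can generate a weighted sample $(\tau,Y,w)$ of the law of $(\tau,X_\tau)$ such that $w\le C$ and

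$$\text{either }\ \tau=1\text{ and }|Y|\le\rho,\qquad\text{or }\ w\le Ce^{-c\rho^2}.\tag{3.6}$$

Hence $(\tau,X_\tau)$ can be sampled exactly at cost $O(1)$. The constants do not depend on $\rho$.

*Proof.* By (3.3), the expected number of bad intervals is at most $\sum_kC2^ke^{-c\rho^2(k+1)^2}\le\frac12$. So there are finitely many, $\tau$ is a stopping time, and $\mathbb P(\tau=1)\ge\frac12$.

For dyadic $t<\tau$, the interval $[0,t]$ is tiled by dyadic intervals of distinct lengths, none of them bad. Continuity and $\sum_{k\ge0}(k+1)2^{-k/2}<12$ give the bound on $|X_t|$.

*The kernel of good paths.* Let $\bar p_J$ be the transition subdensity over $J$ on the event that no dyadic subinterval of $J$, including $J$, is bad. Pointwise, define it as the decreasing limit obtained by imposing this condition down to finer and finer levels. It satisfies the identity of Lemma 4, with $\chi_J$ the indicator that $J$ is not bad.

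We check the remaining hypothesis. Let $R\le R_*\le\rho$, so that $J$ is not bad. Order its proper dyadic subintervals by decreasing length and then from left to right. Then $p_J-\bar p_J=\sum_Ie_I$, where $e_I$ is the subdensity on the event that $I$ is the first bad one. If $|I|=2^{-l}|J|$, this event depends only on the $2^l$ moves of length $|I|$.

Choose $I$ with probability $7\cdot16^{-l}$; these probabilities sum to 1. Starting from $x$, make the first $2^l-1$ moves exactly, except that the move across $I$, if it is among them, is weighted. For the last move, which ends at $y$, use the density estimator $G\times\text{coin}$ from Lemma 4. Multiply by the weight and by the indicator that $I$ is the first bad interval, and divide by the probability of $I$.

This estimates $p_J-\bar p_J$. Its value lies between 0 and

$$C\,16^l\,2^{ld/2}e^{-c\rho^2(l+1)^2}|J|^{-d/2},$$

which is at most $\delta_0G_J$ for every $l$ if $\rho_0$ is large. The size of the last move has fourth moment $O(4^l)$, so the cost is $O(\sum_l2^l16^{-l}4^l)=O(1)$.

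By (3.4), $\bar p_J\ge\delta_0G_J$. Subtracting this estimator from the estimator $G_J\times\text{coin}$ of $p_J$ gives an estimator of $\bar p_J$ bounded by $G_J$. So Lemma 4 applies, and weighted $\bar p_J$-moves are available.

*Sampling.* With probability $\frac12$, treat the case of no bad interval: make a weighted $\bar p_{[0,1]}$-move and double its weight. The weight vanishes unless $|Y|\le\rho$.

For each $J=[u,u']$ of length $2^{-k}$, with probability $4^{-k-1}$, treat the case that $\tau=u'$ and $J$ is the shortest bad interval ending at $u'$. These probabilities sum to $\frac12$. Let $I_1,\dots,I_j$, with $j\le k$, be the maximal dyadic intervals tiling $[0,u]$. The case occurs exactly when $J$ is bad and none of $I_1,\dots,I_j,J',J''$ contains a bad interval.

Make weighted $\bar p$-moves across these $j+2$ intervals, and multiply their weights by $4^{k+1}\mathbf 1_{\{J\text{ bad}\}}$. If $J$ is bad, one of the last two moves has size at least $\rho(k+1)/\sqrt2$. By (3.5),

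$$w\le4^{k+1}C^{k+2}e^{-c\rho^2(k+1)^2}\le C'e^{-c\rho^2}.$$

The cost is $O(\sum_k2^k4^{-k}(k+2))=O(1)$. ∎

## 4. Unbounded drift and long intervals

Consider the ordinary SDE in (1.3), started from any $(s,x)$. Assume (A3) and that $a$ has spectrum in $[1/K,K]$. Suppose we can query estimators of $a(t,x)$, $a(t,x)-a(t,x')$ and $b(t,x)$, bounded respectively by

$$K_1,\qquad K_1|x-x'|^\beta,\qquad K_2\langle x\rangle^{K_2},\tag{4.1}$$

where $K_1,K_2\ge K$.

Itô's formula and Gronwall's lemma give

$$\sup_t\langle X_t\rangle\le C\big(\langle x\rangle+\sup_t|\mathcal M_t|\big),\tag{4.2}$$

where $\mathcal M$ is a continuous martingale with quadratic variation at most $KT$. This bounds all polynomial and exponential moments. The martingale problem is well posed and strong Markov, and the law up to the exit from a ball depends only on the coefficients in that ball [21, Chapters 6, 7, 10].

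**Steps.** Fix $\rho\ge\rho_0$ and put

$$\ell(x)=c_\rho\,\nu^2\langle x\rangle^{-4K_2}.$$

A *step* from $(s,x)$ towards a target time $t$ is the following procedure.

1. Set $\ell=\min(\ell(x),t-s)$, and replace $b$ by zero outside the unit ball around $x$.
2. *Thin* the drift queries: perform each one only with probability $\ell^{1/4}$ and multiply its result by $\ell^{-1/4}$. Otherwise use the value 0.
3. Centre at $(s,x)$, rescale time by $\ell$ and space by $\sqrt{\nu\ell}$, and apply Lemma 5.

The rescaled drift estimator is bounded by $\ell^{1/4}\nu^{-1/2}K_2(2\langle x\rangle)^{K_2}$. The rescaled Hölder bound is $K_1(\nu\ell)^{\beta/2}$. Choose $c_\rho\le(12\rho)^{-2}$ so small that both are at most $\varepsilon_0$.

The path then stays within distance 1 of $x$ until it is stopped. A step therefore samples exactly a stopping time of the *original* equation and the position at that time. On average it makes $O(1)$ diffusion queries and $O(\ell^{1/4})$ drift queries, with constants independent of $\rho$.

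**Exact runs.** Repeat steps until time $t$ is reached, and call the visited points the *skeleton*. Call a step *complete* if $\tau=1$.

Each step is complete with conditional probability at least $\frac12$. There are at most $1+(t-s)\sup_r\ell(X_r)^{-1}$ complete steps. Hence, for any $\psi\ge0$, the starting points $x_i$ of the steps satisfy

$$\mathbb E\sum_i\psi(x_i)\le2\,\mathbb E\Big[\sup_r\psi(X_r)\,\Big(1+(t-s)\sup_r\ell(X_r)^{-1}\Big)\Big].\tag{4.3}$$

In particular the run terminates, and

$$\mathbb E[\text{number of steps}]\le2+C_\rho(t-s)\,\nu^{-2}\langle x\rangle^{4K_2}.\tag{4.4}$$

**Tilted runs.** Unbounded interactions require weights that decay in space. Put

$$V(t,x)=\exp\big(e^{-\Gamma t}\langle x\rangle\big),\qquad\Gamma=1+K(d+3)/2.$$

If $\mathcal L$ is the generator, (A3) gives $(\partial_t+\mathcal L)V\le-e^{-\Gamma T}V$. Note that $V$ does not depend on $K_1,K_2,\rho$.

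**Lemma 6.** Consider the skeleton from $(s,x)$ to time $t$, optionally stopped at its first point outside a given ball. One can generate a weighted sample of it whose last point $(\zeta,Y)$ satisfies

$$w\le2V(s,x)/V(\zeta,Y).$$

This uses on average at most $C_\rho\nu^{-4}e^{C|x|}$ steps.

*Proof.* For a step from $(u,z)$ to $(u',z')$, let $\varphi=V(u',z')/V(u,z)$, halved if $u'=t$. Throughout the step, $V(r,X_r)/V(u,z)$ lies between a positive constant and 3.

We claim that $\mathbb E\varphi\le1-c\,\ell(z)$. If $\ell(z)\le t-u$, this follows from Dynkin's formula and $\mathbb E(u'-u)\ge\ell(z)/2$. Otherwise, the unhalved ratio has mean at most 1, and the halving occurs with probability at least $\frac12$.

One trial step gives an $(\mathbb E\varphi/3)$-coin. Huber's factory therefore gives an $\mathbb E\varphi$-coin from $O(1/\ell(z))$ trial steps. If this coin is 0, stop with weight zero. Otherwise draw a step from its law reweighted by $\varphi/\mathbb E\varphi$, by rejection, and continue.

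A surviving skeleton has density $\prod\varphi$ with respect to the true law. Give it weight $1/\prod\varphi$. The product telescopes to the stated bound.

The density of reaching $x_i$ is at most $e^{\langle x_i\rangle}$. The count of steps follows from (4.2) and (4.3) with $\psi(z)=Ce^{\langle z\rangle}/\ell(z)$. ∎

## 5. Proof of Theorem 1

Take $\nu=1$. By (A3), (A4) and the argument for (4.2), every exponential moment of $\mu_t$ is bounded on $[0,T]$.

There is a weighted sample $(Y_0,w_0)$ of $\mu_0$ with $w_0V(0,Y_0)\le C_*/4$ for some constant $C_*$. For bounded support take $w_0=1$. For a Gaussian law, propose with twice the covariance.

We shall implement two routines for every $r\in[0,T]$:

- $\mathsf{Tilt}_r$ returns a weighted sample $(Y,w)$ of $\mu_r$ with $w\le C_*/V(r,Y)$.
- $\mathsf{Mean}_r(f)$ returns an estimator of $\int f\,d\mu_r$ bounded by $2\|f\|_\beta$. Here $f$ is vector valued, and $\|f\|_\beta$ is its supremum norm plus its $\beta$-Hölder seminorm.

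### 5.1 The routines answer the queries

For $b(r,x)$, the variable $w\kappa_1(r,x,Y)$ has mean $\int\kappa_1(r,x,\cdot)\,d\mu_r$ and is bounded by $C\langle x\rangle^K$. Lemma 3 and (A2) give an estimator of $b(r,x)$ bounded by a polynomial in $\langle x\rangle$.

For $a(r,x)$, apply Lemma 3 to $A(r,x,\cdot)$ and $\mathsf{Mean}_r(\kappa_2(r,x,\cdot))$. This also handles differences with $|x-x'|>1$.

For $0<|x-x'|\le1$, put $\delta=|x-x'|^\beta$ and

$$f=\Big(\kappa_2(r,x,\cdot),\ \frac{\kappa_2(r,x,\cdot)-\kappa_2(r,x',\cdot)}\delta\Big),\qquad F(z,z')=\frac{A(r,x,z)-A(r,x',z-\delta z')}\delta.$$

A double difference of $\kappa_2$ is at most $2K\min(|x-x'|,|y-y'|)^\alpha\le2K\delta|y-y'|^\beta$. Hence $\|f\|_\beta\le C$. By (A1), $F$ is bounded in $C^{2m+3}$ on bounded sets, uniformly in $r,x,x'$. Also

$$\delta\,F\Big(\int f\,d\mu_r\Big)=a(r,x)-a(r,x').$$

So Lemma 3 gives an estimator of this difference bounded by $C\delta$.

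Thus (4.1) holds with constants $K_1,K_2$ that depend only on the data, *however the routines are implemented*. Fix these constants. There is then a constant $N_0\ge1$, independent of $\rho$, such that

$$\text{a step of length }\ell\text{ calls }\mathsf{Mean}\text{ at most }N_0\text{ times and }\mathsf{Tilt}\text{ at most }N_0\ell^{1/4}\text{ times, on average.}\tag{5.1}$$

This also holds when a step uses the weighted sample of Lemma 5 in place of the exact one.

### 5.2 The recursion

At $r=0$ both routines are immediate. Suppose they have been implemented for $r\le s$ at uniformly bounded cost. An exact run then samples $\mu_s$ at finite cost.

We extend the routines to $r\in(s,s+h]\cap[0,T]$. The parameters $\eta,h\in(0,1)$ and $\rho$ will be chosen independently of $s$. The definitions are recursive, because steps after time $s$ call the routines being defined.

**$\mathsf{Tilt}_r$.** Start from $(Y_0,w_0)$. Make a tilted run from time 0 to $s$ and another from $s$ to $r$. Multiply the three weights.

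**$\mathsf{Mean}_r(f)$.** Draw $x\sim\mu_s$.

- If $\ell(x)<h$, make an exact run from $(s,x)$ to $(r,y)$ and return $f(y)$.
- If $\ell(x)\ge h$, return $f(x)$ with probability $1-\eta$. With probability $\eta$, draw the weighted sample of Lemma 5 for the step from $(s,x)$ towards $r$, with weight $w$. Continue by an exact run to $(r,y)$, and return
$$f(x)+\eta^{-1}w\,\big(f(y)-f(x)\big).$$

Assume for now that all inner calls meet their specifications. Then both routines are unbiased, by the strong Markov property. Lemma 6 gives the required bound for $\mathsf{Tilt}_r$. By (3.6),

$$w\,|f(y)-f(x)|\le C\big((\rho\sqrt h)^\beta+e^{-c\rho^2}\big)\|f\|_\beta.$$

So $\mathsf{Mean}_r$ meets its specification provided that

$$C\big((\rho\sqrt h)^\beta+e^{-c\rho^2}\big)\le\eta.\tag{5.2}$$

We next count the steps made after time $s$, excluding those inside inner calls.

For $\mathsf{Mean}_r$, use (4.4), the inequality $\mathbf 1_{\{\ell(x)<h\}}\le h/\ell(x)$, and the moments of $\mu_s$. The first branch contributes at most $C_\rho h$ steps on average. The second contributes at most $\eta(3+C_\rho h)$. The total is at most $3\eta+C_\rho h$.

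For $\mathsf{Tilt}_r$, the surviving position at time $s$ has density at most $V(s,\cdot)$ with respect to the time-$s$ law of the diffusion started from $Y_0$. Its exponential moments are therefore bounded. By Lemma 6, the average number of steps after time $s$ is at most $C_\rho$, uniformly in $s$ and $h$.

Give mass 1 to each call of $\mathsf{Mean}$ at a time after $s$, and mass $h^{-1/4}$ to each such call of $\mathsf{Tilt}$. By (5.1), each of the steps just counted creates expected mass at most $2N_0$. Choose the parameters in this order:

1. Set $\eta=1/(24N_0)$.
2. Take $\rho\ge\rho_0$ so large that the exponential term in (5.2) contributes at most $\eta/2$.
3. Take $h$ so small that (5.2) holds and
$$2N_0(3\eta+C_\rho h)\le\tfrac12,\qquad2N_0C_\rho\le\tfrac12h^{-1/4}.$$

Now *every call creates, on average, at most half its own mass*.

### 5.3 Termination and correctness

Define ideal routines as follows. The ideal $\mathsf{Mean}_r(f)$ returns $\int f\,d\mu_r$. The ideal $\mathsf{Tilt}_r$ draws $Y$ from $V(r,\cdot)\mu_r/v_r$ and returns the weight $v_r/V(r,Y)$. Here $v_r=\int V(r,\cdot)\,d\mu_r\le v_0\le C_*$. Both meet the specifications.

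Truncate the recursion by answering all calls at depth $n$ ideally. By induction on $n$, the truncated routines meet the specifications. The mass estimate therefore applies at every level. The expected number of calls at depth $j\le n$ is at most $2^{-j}h^{-1/4}$.

Run the actual and truncated routines with the same random numbers. They coincide unless depth $n$ is reached, which has probability at most $2^{-n}h^{-1/4}$. So the actual routines terminate almost surely, and their outputs are limits in total variation of the truncated outputs. The bounds pass to the limit. So do the means, since the weights and estimates are bounded.

Apart from its recursive calls, each call has bounded cost, by the induction hypothesis for times up to $s$. Summing over depths and applying Fatou's lemma shows that the total cost is bounded.

After $\lceil T/h\rceil$ extensions we obtain the following.

**Proposition 7.** Under (A1)–(A4), the queries (4.1) for the true coefficients (1.2) can be answered at a cost bounded uniformly in $t,x,x'$.

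Part 1 of Theorem 1 follows by making exact runs between successive times and using (4.4).

For part 2, replace $\ell(x)$ by $\delta^2\ell(x)$ in one run over $[0,T]$. This run has $O(\delta^{-2})$ steps on average, and its skeleton has the law of the corresponding skeleton of $X$. During each step, $X$ stays within $\delta$ of the starting point. Take $Y$ to be the piecewise constant interpolation of the skeleton. ∎

## 6. Proof of Theorem 2

By Proposition 7, queries may be counted at unit cost. We first sharpen (3.3) to a relative bound that holds far into the tails.

### 6.1 A density estimator with bounded relative variance

**Lemma 8.** Let $H$ be sufficiently large, and consider an $\varepsilon$-normalised equation with $\varepsilon\le H^{-d-4}$. Write $p(x,y)=p(0,x;1,y)$.

1. For $|y-x|\le2H$, the density $p(x,y)$ has an estimator with second moment at most $Cp(x,y)^2$ and cost $O(H^4)$.
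2. If $|y-x|\le H$ and $|x-x'|,|y-y'|\le1/H$, then $p(x,y)\le Cp(x',y')$.

*Proof.* In the notation of Section 3.1, put $Q=v\cdot S^{-1}v$. Lemma 3 gives bounded estimators of $S^{-1}$ and $(\det S)^{-1/2}$. In particular, $Q/2$ has an estimator $Y$ with $|Y|\le C|v|^2$.

Let $\lambda'=1+|v|^4$ and $N\sim\mathrm{Poisson}(\lambda')$. The product $\prod_{l\le N}(1-Y_l/\lambda')$ has mean $e^{-Q/2}$ and second moment

$$\exp\big(-Q+\mathbb EY^2/\lambda'\big)\le Ce^{-Q}.$$

Multiply it by independent estimators of the other factors of $q$ and $\Phi$. This gives estimators of cost $O(1+|v|^4)$ with

$$\|\tilde q\|_{L^2}\le C\Delta^{-d/2}e^{-Q/2},\qquad\|\tilde\Phi\|_{L^2}\le C\varepsilon\,\Delta^{\beta/2-1-d/2}(1+|v|)^3e^{-Q/2}.$$

Use them in the series estimator with variance $H^2$. Let $v_i,Q_i$ refer to its $i$-th factor. Put $E=\sum_{i=0}^k|v_i|^2$, and let $Q_*\le4K_1H^2$ be the value of $Q$ for $(0,x;1,y)$. We claim that

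$$\sum_iQ_i\ge Q_*+2E/H^2-C.\tag{6.1}$$

If $E\ge8K_1^2H^2$, this follows from $\sum_iQ_i\ge E/K_1$, provided $H^2\ge4K_1$.

Otherwise $E/H^2\le C$ and $|z_i-y|\le\sqrt E\le CH$ for all $i$. Moving every freezing point $z_{i+1}$ to $y$ changes $\sum_iQ_i$ by at most $C\varepsilon HE\le C$. After this change, for any $\xi\in\mathbb R^d$, the $i$-th term is at least

$$2\xi\cdot(z_{i+1}-z_i)-\xi\cdot\Big(\int_{r_i}^{r_{i+1}}a(r,y)\,dr\Big)\xi.$$

Summing over $i$ and maximising over $\xi$ gives $Q_*$. This proves (6.1).

It follows that $\prod_ie^{-Q_i/2}\le Cq\prod_ie^{-|v_i|^2/H^2}$, where $q=q(0,x;1,y)$. Half of each exponent absorbs $(1+|v_i|)^3$, at the price of a factor $CH^3$. The other half gives

$$\Delta_i^{-d/2}e^{-|v_i|^2/(2H^2)}=(2\pi H^2)^{d/2}g_{H^2\Delta_i}(z_{i+1}-z_i).$$

Divide by the sampling density and use $g_{H^2}\le(2\pi H^2)^{-d/2}$. Given the draws, the output has $L^2$ norm at most

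$$Cq\,(C\varepsilon H^{d+3})^k\le Cq\,(C/H)^k.$$

So its second moment is at most $Cq^2$, and $|p-q|\le Cq/H\le q/2$. Under the bridge, $\mathbb E|v_i|^4\le CH^4$, which gives the cost. This proves part 1.

The perturbations in part 2 change $Q_*$ by $O(1)$, and hence $q$ by a bounded factor. Since $p\asymp q$, part 2 follows. ∎

### 6.2 Removing distant excursions

Let $\bar R=C_1L$ with $C_1$ large. Let $X'$ solve (1.3) with drift $b\,\mathbf 1_{\{|x|\le\bar R+1\}}$, which still satisfies (A3). Put $\theta'=\mathbb Ef(X'_T)$.

Let $\mathcal E$ be the event that the skeleton of Section 4, with $\rho=\rho_0$, has a point of norm greater than $\bar R$. The processes $X^\nu$ and $X'$ have the same law up to the first such point. Hence

$$\theta=\theta'+\mathbb E[f(X_T^\nu);\mathcal E]-\mathbb E[f(X_T');\mathcal E].\tag{6.2}$$

To estimate either of the last two terms, make a tilted run stopped at that first point, followed by an exact run to $T$. Return $wf\mathbf 1_{\mathcal E}$.

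By Lemma 6, this is at most $Ce^{-c\bar R}\le e^{-L}/4\le\theta/4$. By Lemma 6 and (4.4), its cost is polynomial in $L$. Equation (6.2) also gives $\theta'\le5\theta/4$.

### 6.3 Removing long moves

Let $H=C_2L$, and divide $[0,T]$ into $n=\lceil H^\gamma\rceil$ intervals of length $u=T/n$. Centre at $x_0$, rescale time by $u$ and rescale space by $\sqrt{\nu u}$. On each interval, the equation for $X'$ is $\varepsilon$-normalised with

$$\varepsilon\le C\big(u^{\beta/2}+u^{1/2}L^{K_2+1/2}\big).$$

Choose first $\gamma$ and then $C_2$ large, independently of $L$, so that $u\le1$ and Lemma 8 applies.

We work in the rescaled coordinates, with $x_0=0$. Let $p_i$ be the transition density over the $i$-th interval, and put

$$\omega(x_1,\dots,x_n)=f(x_n)\prod_{i=1}^np_i(x_{i-1},x_i),\qquad\bar\omega=\omega\,\mathbf 1_{\{|x_i-x_{i-1}|\le H\text{ for all }i\}}.$$

Then $\theta'=\int\omega$.

To estimate $\int(\omega-\bar\omega)$, choose $i$ uniformly from $\{1,\dots,n\}$. Make a weighted move at index $i$ and exact moves elsewhere. Return $nwf(x_n)$ if move $i$ is the first one longer than $H$, and 0 otherwise.

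The cost is $O(n)$. By (3.5), the output is at most $Cne^{-cH^2}$, which is at most $\theta/4$ for large $C_2$.

### 6.4 A stochastic mesh for the main term

The function $\bar\omega$ is supported in $D^n$, where $D=[-nH,nH]^d$. Layer 0 of the mesh is the origin. Each of the layers $1,\dots,n$ consists of $N$ independent uniform points of $D$.

Give each edge of length at most $H$ between layers $i-1$ and $i$ an independent estimator of $p_i$ from Lemma 8. Give longer edges the value 0. Define

$$Z_1=\Big(\frac{|D|}N\Big)^n\sum_{\text{paths}}f(\text{endpoint})\prod_{\text{edges of the path}}(\text{edge value}).$$

Then $\mathbb EZ_1=\int\bar\omega$. The sum is computed by $n$ matrix–vector products, at total cost $O(nN^2H^4)$.

For $\mathcal S\subseteq\{1,\dots,n\}$, let $\bar\omega_{\mathcal S}$ be $\bar\omega$ integrated over the coordinates outside $\mathcal S$. At most $N^{2n-|\mathcal S|}$ ordered pairs of paths meet exactly in the layers $\mathcal S$. Such a pair shares at most $|\mathcal S|$ edges, and each shared edge contributes a factor $C$ by Lemma 8(1). The pairs with $\mathcal S=\emptyset$ contribute at most $(\mathbb EZ_1)^2$ to $\mathbb EZ_1^2$. Therefore

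$$\operatorname{Var}Z_1\le\sum_{\mathcal S\ne\emptyset}\Big(\frac{C|D|}N\Big)^{|\mathcal S|}\int\bar\omega_{\mathcal S}^2.\tag{6.3}$$

To bound $\bar\omega_{\mathcal S}$, take a path with no move longer than $H$. Displace each $x_i$, $i\in\mathcal S$, by at most $1/H$. At most $2|\mathcal S|$ transition densities change, and by Lemma 8(2) each decreases by at most a constant factor.

Average over these displacements, using (1.4) if $n\in\mathcal S$. This is allowed because the radius in the original coordinates is $\sqrt{\nu u}/H\le1/L$. Integrating over the remaining coordinates gives

$$\bar\omega_{\mathcal S}\le L\,(CH^d)^{|\mathcal S|}\int\omega=L\,(CH^d)^{|\mathcal S|}\,\theta'.$$

Since $\int\bar\omega_{\mathcal S}\le\theta'$, inequality (6.3) yields

$$\operatorname{Var}Z_1\le\theta'^2\Big[\Big(1+\frac{C_3LH^d|D|}N\Big)^n-1\Big].$$

Take $N=\lceil4nC_3LH^d|D|\rceil$, which is polynomial in $L$. Then

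$$\operatorname{Var}Z_1\le\tfrac{25}{16}\big(e^{1/4}-1\big)\theta^2<\tfrac12\theta^2.$$

Finally, let $Z$ be the sum of $Z_1$, the estimator of Section 6.3, and the two estimators of Section 6.2 with the signs in (6.2), all independent. Then $\mathbb EZ=\theta$ and $\operatorname{Var}Z\le(\frac12+\frac3{16})\theta^2\le\theta^2$. The total cost is polynomial in $L$. ∎
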